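\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ep}{\epsilon}
\begin{document}
\title{\textit{Chimera} states under global coupling: an explicit existence criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\it Chimera} states, in which identical oscillators split into a synchronized and a desynchronized group, have so far been known in the globally coupled complex Ginzburg-Landau equation from simulations. Here we prove that they exist and are not transients. For coupling strength $0<K<1$, large shear $C_2$ and $1/K<-C_1C_2<1+K/2$, a coherent cluster coexists forever with a drifting group, which can hold a small but fixed fraction of an arbitrarily large population. For almost every nearby initial condition a large drifting group spreads out almost uniformly. A perfectly uniform group is exponentially stable up to a critical size proportional to $e^{\pi C_2/8}$, which we obtain together with its prefactor, and is unstable beyond it. Both bounds on $-C_1C_2$ are sharp for this state.
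\end{abstract}
\maketitle

A population of identical oscillators can divide of its own accord into a coherent and an incoherent part. This {\it chimera} state \cite{kuramoto02,abrams04} was long associated with nonlocal coupling, until Sethia and Sen \cite{sethia14} identified {\it amplitude-mediated chimeras} (AMCs) in simulations of the globally coupled complex Ginzburg-Landau equation (GC-CGLE). They traced these states to the bistability of a single oscillator driven by the mean field. Related states were found with nonlinear global coupling \cite{schmidt14} and with delayed feedback \cite{yeldesbay14}. Later numerical work connected the AMCs to cluster states \cite{schmidt15} and measured their Lyapunov spectra \cite{hoehlein19}. Analytical theories of the GC-CGLE now cover clusters \cite{kemeth21,thome25} and partial synchrony \cite{clusella19,leon19}, and an exact reduction is available for other forms of coupling \cite{tokunaga26}. Rigorous results also exist for chimeras in phase oscillator networks with unequal couplings \cite{ashwin15,bick16} and for solitary states of rotators with inertia \cite{munyayev22}. For the GC-CGLE itself, however, we know of no proof that a chimera exists, and of no formula that says where to find one. Simulations cannot settle whether the state is permanent, since chimeras in other finite systems collapse after times that grow exponentially with the system size \cite{wolfrum11}. Bistability does not settle it either, because the drifting oscillators interact and may simply form a second cluster. In this paper we give a proof, in an explicit parameter window at large shear and for arbitrarily large populations. We show that the coherence of the drifting group is controlled by one growth rate for each Fourier harmonic of its distribution, and we evaluate all of these rates. They yield the window, a bound on the residual coherence, and a critical size beyond which perfect incoherence is unstable.

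The GC-CGLE for $N$ complex amplitudes $W_j$ with mean $\overline W$ is
\begin{equation}
\dot W_j=W_j-(1+iC_2)|W_j|^2W_j+\kappa(\overline W-W_j),\qquad \kappa=K(1+iC_1).
\label{cgle}
\end{equation}
We take $0<K<1$ and $C_2>0$, and write $c=-C_1C_2$ and $\rho_0=1-K$. The synchronous, splay, cluster and chaotic states of Eq.~(\ref{cgle}) were charted in \cite{hakim92,nakagawa93,chabanol97}. The synchronous state is stable for $K(1+C_1^2)+2(1-c)>0$. The region that we add to this diagram lies at large $C_2$ and is given by
\begin{equation}
\frac1K<c<1+\frac K2 .
\label{window}
\end{equation}
It is nonempty when $K>\sqrt3-1$. The critical size is
\begin{equation}
n_c=2\exp\Big[\frac{\pi C_2+9-c+4/K}{8}-\gamma_E\Big],
\label{nc}
\end{equation}
where $\gamma_E$ is Euler's constant.

Let the oscillators $j\le n$ form the drifting group, put $q=n/N$, and let $m$ be the mean of the other $N-n$ amplitudes. The ratios $x_j=W_j/m$, $j\le n$, will move near a closed curve $\Lambda$, with phases $\theta_j$ defined below. We measure their coherence by the discrepancy $\mathcal D$. This is the supremum, over all arcs, of the absolute difference between the fraction of the $n$ phases in the arc and its length divided by $2\pi$. In particular no cluster can hold more than a fraction $\mathcal D$ of the group. Angular brackets denote the upper limit of the time average over $[0,T]$ as $T\to\infty$.

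Our results are as follows. Fix $K$ and $c$ in the window (\ref{window}). There is a constant $A_*$ such that, for every sufficiently large $C_2$, there are numbers $\delta_0,q_0>0$ and a curve $\Lambda$ within $O(1/C_2)$ of the circle $|x|^2=\rho_0$ with the following properties for {\it all} $N$ and $n$ with $2\le n\le q_0N$.

(i) Suppose that initially $n$ amplitudes lie within $\delta_0$ of $\Lambda$ and the rest within $\delta_0$ of $1$. Then the latter synchronize exponentially. The former stay near the curve $m\Lambda$ forever, and their mean frequency exceeds that of the cluster by $KC_2+O(1/C_2)$.

(ii) For Lebesgue almost every such initial condition,
\begin{equation}
\langle\mathcal D\rangle\le\max\Big\{\frac{16}{n_c},\ \frac{4\ln C_2}{\ln n}\Big\}.
\label{disc}
\end{equation}

(iii) If $n\le(1-A_*/C_2)n_c$, there is an exact solution in which $N-n$ amplitudes coincide and the other $n$ ratios $x_j$ are distinct and follow one periodic waveform, with successive delays of $1/n$ of its period. We call it a splay chimera. It is exponentially stable in the full phase space, up to time shifts and global rotations. For each fixed $n\ge(1+A_*/C_2)n_c$ the splay chimera exists for all large $N$ but is unstable.

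The window is also sharp:

(iv) If $c<1/K$ or $c>1+K/2$ and $C_2$ is large, then for each $n\ge2$ the splay chimera is unstable for all large $N$.

All constants can be chosen locally uniformly in $K$ and $c$, so (i)--(iii) hold on an open set of $(K,C_1,C_2)$.

To derive these statements we first pass to the frame of the cluster. Put $b=|m|^{-2}$ and let a prime denote $d/ds$, where $ds=|m|^2dt$. Define
\[
h=\frac1n\sum_{j\le n}(x_j-1),\qquad \chi=\frac1{N-n}\sum_{j>n}|x_j|^2x_j-1,\qquad \eta=b(1+qh)-1 .
\]
Since $\dot m/m=1-(1+iC_2)|m|^2(1+\chi)+q\kappa h$, Eq.~(\ref{cgle}) becomes, with no approximation,
\begin{align}
x_j'&=V(x_j)+\kappa\eta(1-x_j)+(1+iC_2)\chi x_j,\label{xeq}\\
b'&=-2b\,\{b-1+qb\re(\kappa h)-\re[(1+iC_2)\chi]\},\label{beq}\\
V(x)&=(1+iC_2)(1-|x|^2)x+\kappa(1-x).\label{V}
\end{align}
The equation $x'=V(x)$ is the driven oscillator of \cite{chabanol97,sethia14}, with the drive supplied by the cluster, as in the theory of solitary states \cite{jaros18,munyayev22}. Its fixed point $x=1$ has trace $-2-2K$ and determinant $K[K(1+C_1^2)+2(1-c)]$.

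For the moment we allow any parameters for which this determinant is positive and $x'=V(x)$ also has an exponentially stable cycle $\Lambda$. Implied constants may depend on these parameters, but never on $N$ or $n$. Near such a planar cycle there are smooth coordinates $(\theta,\sigma)$, $|\sigma|\le\sigma_0\le1/2$, in which the flow is $\theta'=\nu$, $\sigma'=-\mu\sigma$ with $\mu>0$ \cite{guillamon09}. These define the phases $\theta_j$. On the cycle we write $x=X(\theta)$ and $d\theta=Z^*dx+Z\,dx^*$.

Permanence follows from a trapping region. Choose a Euclidean norm $\|\cdot\|$ that the linearization at $x=1$ contracts at a rate $\mu_1>0$, and let $d=\max_{j>n}\|x_j-1\|$. Let $\mathcal U$ be the set where $d<\delta$, $|b-1|<\delta$ and $|\sigma_j|<\sigma_0$ for $j\le n$. Take $q\le\delta^2$. The deviations $x_j-1$ of the cluster sum to zero, so $\chi=O(d^2)$. In $\mathcal U$ we therefore have, in the sense of right derivatives,
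\[
d'\le[-\mu_1+O(\delta)]d,\qquad b'=-2b[b-1+O(q+d^2)],\qquad \sigma_j'=-\mu\sigma_j+O(|\eta|+d^2).
\]
For small $\delta$ the set $\mathcal U$ is thus forward invariant and $d$ decays exponentially. After a transient, $b-1$, $\eta$, $\sigma_j$ and $\theta_j'-\nu$ are all $O(q)$.

Next we need the interaction within the drifting group. Let $Q(\theta)$ be the periodic solution of $\nu Q_\theta+2Q=2\re[\kappa(X-1)]$, and set
\begin{equation}
E=X-1-Q,\qquad P=\kappa Z^*(1-X),\qquad \Gamma(\theta,\phi)=2\re[P(\theta)E(\phi)].
\end{equation}
By Eq.~(\ref{beq}), $f=b-1+(q/n)\sum_{l\le n}Q(\theta_l)$ eventually obeys $f'=-2f+O(q^2)$. Hence, after a transient,
\begin{equation}
\eta=\frac qn\sum_{l\le n}E(\theta_l)+O(q^2),\qquad
\theta_j'=\nu+\frac qn\sum_{l\le n}\Gamma(\theta_j,\theta_l)+O(q^2).
\label{phase}
\end{equation}
The small parameter in this phase reduction is the fraction $q$, while $K$ is of order one. With $P_k$ and $E_k$ the coefficients of $e^{ik\theta}$, we define the growth rates
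\begin{equation}
\lambda_k=ik\,[P_{-k}E_k+(P_kE_{-k})^*],\qquad \lambda_{-k}=\lambda_k^* .
\label{lam}
\end{equation}
Separating the Fourier terms that depend only on $\phi-\theta$ gives, for a smooth periodic function $\Psi$,
\begin{equation}
\partial_\theta\Gamma=-2\re\sum_{k\ge1}\lambda_ke^{ik(\phi-\theta)}+(\partial_\theta+\partial_\phi)\Psi .
\label{split}
\end{equation}

Oscillators in a plane can overtake one another, but we now show that for almost every initial condition in $\mathcal U$ they eventually keep a fixed cyclic order. Choose two drifting oscillators $i\ne j$ and one of the countably many lifts of their phases to the real line. The difference $\Delta=(\theta_i-\theta_j,\sigma_i-\sigma_j)$, measured in the maximum norm, obeys
\begin{equation}
\Delta'=\operatorname{diag}(0,-\mu)\Delta+L\Delta,\qquad \|L\|=O(|\eta|+d^2).
\label{pair}
\end{equation}
Here $L$ is the Jacobian of the perturbation in Eq.~(\ref{xeq}), averaged along the segment between the two points. When the slope $S=\Delta_\sigma/\Delta_\theta$ has $|S|\le1$, it satisfies $|S|'\le-\mu|S|+2\|L\|$. So if $|\Delta_\sigma|<|\Delta_\theta|$ at one instant, this persists, $\Delta_\theta$ keeps its sign, and eventually $S=O(q)$. Call a solution exceptional if this never happens. The exceptional initial conditions form a closed set.

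Suppose that two exceptional solutions differ initially only in $\theta_i$, by an amount $\vartheta\ge0$. Measure their distance by the largest difference in any $\theta_l$, $\sigma_l$ ($l\le n$), $x_l$ ($l>n$, in the norm $\|\cdot\|$) or $b/\sqrt\delta$. In these variables the Jacobian of Eqs.~(\ref{xeq}) and (\ref{beq}) is a nonexpanding block diagonal matrix plus $O(\sqrt\delta)$, and $\eta$ and $\chi$ have Lipschitz constants $O(\sqrt\delta)$. Marking the second solution by a hat, we thus have $\|L\|,\|\hat L\|\le\ell$ and $\|L-\hat L\|\le\ell\vartheta e^{\ell s}$ for some $\ell=O(\sqrt\delta)$. We choose $\delta$ so that $4\ell<\mu$. Both solutions are exceptional, so $|\Delta|,|\hat\Delta|\le e^{-(\mu-\ell)s}$, and $Y=\sup_se^{\mu s/2}|\Delta-\hat\Delta|$ is finite. Subtract the two equations (\ref{pair}), and integrate the $\theta$ component from $s=\infty$ and the $\sigma$ component from $s=0$. This gives $\vartheta\le Y\le(2\ell/\mu)(Y+\vartheta)$, which forces $\vartheta=0$. Each line in the $\theta_i$ direction therefore has at most one exceptional point, and the exceptional set has measure zero by Fubini's theorem.

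For all remaining solutions we label the drifting oscillators in their final order and consider the gaps $g_j=\theta_{j+1}-\theta_j>0$, which sum to $2\pi$. Lyapunov functions built from phase gaps are familiar for pulse-coupled oscillators \cite{mauroy13}. We use the discrete entropy $\mathcal S=n^{-1}\sum_j\ln g_j$, which is bounded above. Since $\eta$, $\sigma_j$ and the slopes are eventually $O(q)$, Eq.~(\ref{pair}) and the expression for $\eta$ give
\[
\mathcal S'=\frac q{n^2}\sum_{j,l}\int_0^1\partial_\theta\Gamma(\theta_j+\xi g_j,\theta_l)\,d\xi+O(q^2).
\]
Insert Eq.~(\ref{split}). All phases advance at the rate $\nu+O(q)$, so the contribution of $\Psi$ is the time derivative of a bounded quantity plus $O(q^2)$. As $\langle\mathcal S'\rangle\le0$, there is a constant $B$, independent of $N$ and $n$, with
\begin{equation}
\Big\langle-\re\sum_{k\ge1}\lambda_kr_k\tilde r_k^{\,*}\Big\rangle\le Bq,\qquad
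r_k=\frac1n\sum_je^{ik\theta_j},\quad
\tilde r_k=\frac1n\sum_j\int_0^1e^{ik(\theta_j+\xi g_j)}d\xi .
\label{entropy}
\end{equation}
Note that $|\tilde r_k-r_k|\le\pi k/n$. The average here is taken in $s$. For nonnegative quantities it differs from the average in $t$ by a factor $1+O(q)$.

The same rates govern the splay chimera. Fix $n$, restrict to the invariant subspace $d=0$, and treat $q$ as a continuous parameter. At $q=0$ the point $b=1$, $\sigma_j=0$, $\theta_j=2\pi j/n$ is fixed by the flow over a time $2\pi/(n\nu)$ followed by a cyclic relabelling. The eigenvalues of this map are the $n$th roots of unity, each simple, and $n+1$ numbers of modulus less than one. The eigenvalue $1$ belongs to the flow direction, so the implicit function theorem gives a splay chimera for all small $q$. It lies on the continuation of the normally attracting torus $b=1$, $\sigma_j=0$, which persists with any prescribed finite smoothness \cite{fenichel71} and carries the flow (\ref{phase}). The Jacobian of that flow, averaged over a period, is circulant to first order in $q$. As in \cite{ashwin92,watanabe97}, the nontrivial Floquet exponents on the torus are therefore $q\lambda_k^{(n)}+o(q)$, where
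\begin{equation}
\lambda_k^{(n)}=\sum_{l\equiv k\ ({\rm mod}\ n)}\lambda_l-\sum_{l\equiv0\ ({\rm mod}\ n)}\lambda_l,\qquad k=1,\dots,n-1 .
\label{floquet}
\end{equation}
Perturbations that split the cluster obey the linearization of $V$ at $x=1$, up to $O(q)$.

We now evaluate the $\lambda_k$ at large shear. They are exponentially small in $k$, so an expansion of $X$ and $Z$ in real time does not determine their signs uniformly in $k$. High harmonics are instead fixed by the nearest singularity in complex time \cite{frisch81}, and we shall follow the cycle up to that singularity. Fix any $0<K<1$ and real $c$, and put $\ep=1/C_2$. From here on, implied constants depend only on $K$ and $c$, and $\asymp$ denotes equality up to such constants.

With $x=\sqrt\rho\,e^{i\phi}$, the equation $x'=V(x)$ gives, near $\rho=\rho_0$,
\[
\phi'=C_2(1-\rho)+O(1),\qquad
\frac{d\rho}{d\phi}=2\ep\,\frac{\rho(\rho_0-\rho)+K\sqrt\rho\cos\phi}{1-\rho}+O(\ep^2).
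\]
By first-order averaging there is an exponentially stable cycle $\Lambda$ with $\rho=\rho_0+O(\ep)$. Now treat $u=\ep x$ and $v=x^*/\ep$ as independent complex variables, with $\rho=uv$ and $\tau=s/\ep$:
\begin{equation}
u_\tau=[(\ep+i)(1-\rho)-\ep\kappa]u+\ep^2\kappa,\qquad
v_\tau=[(\ep-i)(1-\rho)-\ep\tilde\kappa]v+\tilde\kappa .
\label{uv}
\end{equation}
Here $\kappa=K(1-ic\ep)$ and $\tilde\kappa=K(1+ic\ep)$. The system is polynomial in $\ep$, which we also allow to be complex. It implies $\rho_\tau=2\ep\rho(\rho_0-\rho)+\tilde\kappa u+\ep^2\kappa\rho/u$.

Write $\partial=u\,d/du$ and $\omega_0=K(1+c\ep^2)$. A graph $\rho=\rho_0+y(u)$ is invariant if
\[
\partial\Big[i\omega_0y-\frac{\ep+i}2y^2+\ep^2\kappa\frac{\rho_0+y}u-\tilde\kappa u\Big]=-2\ep(\rho_0y+y^2).
\]
Let $\Pi_0$ extract the constant term of a Laurent series in $u$, and put $\Pi=1-\Pi_0$. It suffices to solve
\begin{equation}
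y=-\frac{\Pi_0y^2}{\rho_0}+\frac{\Pi}{i\omega_0}\Big[\tilde\kappa u+\frac{\ep+i}2y^2-\ep^2\kappa\frac{\rho_0+y}u-2\ep\,\partial^{-1}\Pi(\rho_0y+y^2)\Big].
\label{fix}
\end{equation}
On an annulus $R_1\le|u|\le R_2$ with $R_1>|\ep|\sqrt{\rho_0}/2$ we use the norm $\sum_l|y_l|\max(R_1^l,R_2^l)$ of $y=\sum_ly_lu^l$. It is submultiplicative, the operators $\Pi_0$, $\Pi$ and $\partial^{-1}\Pi$ have norm one, and $\ep^2/u$ has norm $O(\ep)$. For small $R_2$ and $\ep$ the right side of Eq.~(\ref{fix}) thus contracts a ball of fixed small radius. Its fixed point has norm $O(R_2+|\ep|)$, is unchanged when the annulus is shrunk, and is holomorphic in $\ep$ on a fixed annulus.

For real $\ep>0$ this graph contains $\Lambda$. Indeed, along the loop traced by $x$, both $|x|^2$ and $\rho_0+y(\ep x)$ equal $\rho_0+O(\ep)$ and are periodic solutions of one scalar equation,
\[
\frac{d\rho}{d\ln x}=\ep\,\frac{2\rho(\rho_0-\rho)+Kx+K\rho/x}{i(1-\rho)}+O(\ep^2).
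\]
In one turn their difference is multiplied by $\exp[-4\pi\ep\rho_0/K+O(\ep^2)]\ne1$, so it vanishes.

On the graph $u_\tau=uJ(u)$ with $J$ close to $iK$. Define $\omega$ by $1/(i\omega)=\Pi_0(1/J)$ and put $z=(iu/2K)\exp[\partial^{-1}(i\omega/J-1)]$. Since $d\ln z/d\ln u$ is close to one, $z$ is a conformal coordinate on the annulus, and $d/d\tau=i\omega D$ with $D=z\,d/dz$. For real $\ep>0$ we have $\omega=\ep\nu$, and for a suitable origin of $\theta$ the cycle is $z=\alpha e^{i\theta}$ with $\alpha\asymp\ep$. At $\ep=0$, substitution shows that the solution is
\begin{equation}
\omega=K,\qquad u=-\frac{2iKz}{(1-z)^2},\qquad \rho=1-K\frac{1+z}{1-z}.
\label{zero}
\end{equation}
Negative powers enter Eq.~(\ref{fix}) and $J$ only with a factor $\ep^2$. Hence $\omega=K+O(\ep^2)$, and to first order in $\ep$ both $u$ and $\rho-\rho_0$ are power series in $z$ without constant term.

The phase response can be continued in the same way. The pair $(Z^*,Z)$ solves the adjoint variational equation of $x'=V(x)$, with $Z^*X_\theta+ZX^*_\theta=1$. The divergence of $V$ is $2\rho_0-4\rho$ and $\partial V/\partial x^*=-(1+iC_2)x^2$. Eliminating $Z^*$ therefore gives
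\[
(Z/X_\theta)'+(2\rho_0-4\rho)Z/X_\theta=(1+iC_2)(X/X_\theta)^2 .
\]
With $Z=(1+iC_2)GX_\theta/(2\rho_0)$ this reads
\begin{equation}
i\omega DG=\ep\,[(4\rho-2\rho_0)G-2\rho_0(u/Du)^2].
\label{G}
\end{equation}
The homogeneous multiplier around the annulus is $1+4\pi\ep\rho_0/K+O(\ep^2)$ and the forcing is $O(\ep)$. So Eq.~(\ref{G}) has a unique single-valued solution for small $\ep\neq0$, and it extends holomorphically to $\ep=0$. The constant term in $z$ of the square bracket must vanish. This gives $G=1+\ep G_1+O(\ep^2)$ with $G_1(0)=0$, while Eq.~(\ref{zero}) gives $iKDG_1=8\rho_0z/(1+z)^2-8Kz/(1-z)$. Thus
\begin{equation}
G_1=-8i\Big[\frac{\rho_0}K\frac z{1+z}+\ln(1-z)\Big].
\label{G1}
\end{equation}
Define
\[
\zeta=GDu,\qquad \tilde\zeta=-GDv-\frac{2\rho_0\ep}{(\ep+i)Du},\qquad F=\zeta(1-\ep v),\qquad \mathcal N=\frac{i(1+iC_2)}{2\rho_0}.
\]
On the real cycle $Z=\mathcal N\zeta/\ep$ and $Z^*=\mathcal N\ep\tilde\zeta$, so that
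\begin{equation}
P^*=\kappa^*\mathcal NF/\ep,\qquad P=\kappa\mathcal N\tilde\zeta\,(\ep-u).
\label{P}
\end{equation}
The pair $(\tilde\zeta,\zeta)$ solves the linear adjoint system of Eq.~(\ref{uv}) for real $\ep>0$, and hence for complex $\ep$. It is therefore regular wherever $u$ and $v$ are. By analytic dependence on parameters, all four functions extend, for small $\ep$, to any given compact subset of the plane with $z=0$ and the ray $[1,\infty)$ removed.

It remains to control a neighbourhood of $z=1$. In the variables $a=1/\rho$ and $w=u/\rho^2$, with $w_*=-i/(2K)$, Eq.~(\ref{uv}) becomes
\begin{equation}
a_\tau=-Kw+O(\ep),\qquad a\frac{dw}{da}=2(w-w_*)+O(|a|+|\ep|),
\label{node}
\end{equation}
with right sides holomorphic near $(a,w,\ep)=(0,w_*,0)$. The solution (\ref{zero}) has $a\sim-(1-z)/(2K)$ and $w\to w_*$ as $z\to1$. Choose a small disc about $w_*$, then a small $a_0$, and then a small bound on $|\ep|$. On the arc $|a|=a_0$, $|\arg(-a)|\le0.9\pi$, the continued solution has $w$ in the disc. By Eq.~(\ref{node}) it stays there as $a\to0$ along rays. So $d\tau/da$ is uniformly close to $-2i$ in this sector, and $\tau$ tends to a limit $\tau_*(\ep)$ that is holomorphic in $\ep$. The map $\ln a\mapsto\ln(\tau-\tau_*)$ is $C^1$ close to a translation on a half strip. It is therefore injective and covers a slightly smaller translated half strip.

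We rescale $z$ by a holomorphic factor $1+O(\ep)$ so that $\tau_*$ corresponds exactly to $z=1$. This affects none of the preceding formulas. The solution is then defined in a fixed small sector $|\arg(1-z)|\le3\pi/4$ at $z=1$, where $|\rho|\asymp|1-z|^{-1}$ and $|u|\asymp|1-z|^{-2}$. By Eq.~(\ref{uv}), $|Du|\asymp|1-z|^{-3}$ there, and $v$ and $Dv$ are bounded. Set
\[
p=\frac{8\ep}{\ep+i}=-8i\ep+8\ep^2+O(\ep^3).
\]
Then $4\ep\rho=-(p/2)u_\tau/u+O(1)$. By Eq.~(\ref{G}), $Gu^{p/2}$ obeys a linear equation with bounded coefficient and bounded forcing, so it is bounded in the sector. Altogether our functions are holomorphic for $1/2\le|z|<1$ and $\ep$ in a fixed complex disc, and satisfy there
\begin{equation}
u=O(|1-z|^{-2}),\quad v=O(1),\quad F=O(|1-z|^{\re p-3}),\quad \tilde\zeta=O(|1-z|^{\re p}).
\label{bounds}
\end{equation}

These bounds make the expansion in $\ep$ uniform in the harmonic number. Let $[f]_k$ be the coefficient of $z^k$ in $f$, for $k\ge1$. If $f=O(|1-z|^{-\gamma})$ with $3/2\le\gamma\le4$, Cauchy's formula on $|z|=k/(k+1)$ gives $[f]_k=O(k^{\gamma-1})$. Hence $[u]_k/k$ is holomorphic in $\ep$ and bounded uniformly in $k$, and by the Schwarz lemma it equals $-2iK+O(\ep)$. On a smaller disc
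\[
T_k(\ep)=k^p\,\frac{[F]_k}{k[u]_k}
\]
is then also holomorphic and uniformly bounded, with $T_k(0)=1$. Consequently $\ln T_k=\ep\,(dT_k/d\ep)_{\ep=0}+O(\ep^2)$, uniformly in $k$.

The derivative follows from $F=Du+\ep(G_1-v)Du+O(\ep^2)$. Let $H_k=\sum_{j\le k}1/j$. At $\ep=0$, Eq.~(\ref{zero}) gives
\begin{gather*}
[Du]_k=-2iKk^2,\qquad \Big[\frac{zDu}{1+z}\Big]_k=-iKk(k-1),\qquad [vDu]_k=2-4Kk,\\
[\ln(1-z)Du]_k=2iK\sum_{j\le k}\frac{(k-j)^2}j=2iKk^2\Big(H_k-\frac32+\frac1{2k}\Big).
\end{gather*}
Using Eq.~(\ref{G1}) we obtain
\begin{equation}
\frac{[F]_k}{k[u]_k}=k^{-p-8i\ep}\exp\Big\{-i\ep\Big[\frac{4\rho_0}K\Big(1-\frac1k\Big)-8H_k+12-\frac6k+\frac1{Kk^2}\Big]+O(\ep^2)\Big\}.
\label{ratio}
\end{equation}

Now let $\ep>0$ be real, so that the Fourier coefficient of $f$ on the cycle is $\alpha^k[f]_k$. From $Q_k=[\kappa X_k+\kappa^*(X^*)_k]/(2+ik\nu)$ we find
\[
E_k=\ep^{-1}\alpha^k[u]_k\,[1+i\ep/k+O(\ep^2)],\qquad E_{-k}=O(\alpha^k).
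\]
Equations (\ref{P})--(\ref{ratio}) give $P_k/P_{-k}=O(\ep)$. The second term of Eq.~(\ref{lam}) is thus smaller than the first by a factor $O(\ep^2)$. Since $i\kappa\mathcal N^*=-iK(1-ic\ep)(1+i\ep)/(2\rho_0\ep)$,
\[
\lambda_k=-\frac{iK\alpha^{2k}}{2\rho_0\ep^3}\,k\,[F]_k^*\,[u]_k\,\exp\{i\ep(1-c+1/k)+O(\ep^2)\}.
\]
With Eq.~(\ref{ratio}) this gives the whole spectrum. For every $k\ge1$,
\begin{gather}
|\lambda_k|\asymp\ep^{-3}k^{4-\re p}\alpha^{2k},\qquad
\arg\lambda_k=-\frac\pi2+\ep\beta_k+O(\ep^2+\ep^3\ln k),\label{spectrum}\\
\beta_k=9-c-8H_k-\frac1k+\frac1K\Big(2-\frac1k\Big)^2 .\label{beta}
\end{gather}
In particular $|\lambda_{k+1}/\lambda_k|\asymp\ep^2$ and $\beta_1=1/K-c$. Moreover $\beta_{k+1}-\beta_k\le(4/K-7)/(k+1)$, which is negative throughout the window (\ref{window}). Finally, $H_k=\ln k+\gamma_E+O(1/k)$ gives
\begin{equation}
\ep\beta_k=-\pi-8\ep\ln(2k/n_c)+O(\ep/k).
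\label{turn}
\end{equation}
Inside the window $\lambda_k$ therefore starts just to the left of the negative imaginary axis, turns slowly clockwise as $k$ grows, and leaves the left half plane near $k=n_c/2$.

We can now prove the four statements. In the window the determinant at $x=1$ is positive and $\Lambda$ is stable, so the trapping argument applies. The cycle winds once around the origin, with $\nu=KC_2+O(\ep)$. This proves (i) for small $\delta_0$ and $q_0$.

For the splay chimera it is enough to consider $k\le n/2$ in Eq.~(\ref{floquet}), since the other exponents are complex conjugates. Every nonzero term there has $|l|>k$, except $l=k$ and, when $n=2k$, $l=-k$. For $k\le n_c$ the sign of $\re\lambda_k^{(n)}$ is therefore that of $\sin(\ep\beta_k)+O(\ep^2)$. Take $A_*$ large and then $\ep$ small. If $n\le(1-A_*\ep)n_c$, the monotonicity of $\beta_k$ and Eq.~(\ref{turn}) give $-\pi+4A_*\ep^2\le\ep\beta_k\le\ep\beta_1<0$ for all $k\le n/2$, so every mode is damped. If $n\ge(1+A_*\ep)n_c$, the mode $k=\lceil(1+A_*\ep/2)n_c/2\rceil$ has $\sin(\ep\beta_k)\ge2A_*\ep^2$ and grows. Only finitely many $n$ lie below $n_c$, so one $q_0$ serves for all of them. This proves (iii). For $c<1/K$ we have $\beta_1>0$ and the first mode grows. For $c>1+K/2$ and large $C_2$ the point $x=1$ is a saddle and the cluster splits. This proves (iv).

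For (ii) put $M=\lfloor n_c/4\rfloor$. For $k\le M$ we have $-\pi+5\ep\le\ep\beta_k\le\ep\beta_1$, so $-\re\lambda_k\ge2c_0\ep|\lambda_k|$ with a constant $c_0>0$. It follows that
\[
-\re(\lambda_kr_k\tilde r_k^{\,*})\ge|\lambda_k|\Big(2c_0\ep|r_k|^2-\frac{\pi k}n|r_k|\Big)\ge|\lambda_k|\Big(c_0\ep|r_k|^2-\frac{\pi^2k^2}{4c_0\ep n^2}\Big).
\]
The terms $k>M$ in Eq.~(\ref{entropy}) contribute at most $2|\lambda_{M+1}|$ in modulus. We reduce $q_0$ so that $Bq_0\le|\lambda_{M+1}|$. Using $|\lambda_{k+1}/\lambda_k|\asymp\ep^2$ we get, for $k\le M$ and large $C_2$,
\[
\langle|r_k|^2\rangle=O\Big(\frac{C_2^2|\lambda_1|}{n^2|\lambda_k|}+\frac{C_2|\lambda_{M+1}|}{|\lambda_k|}\Big)\le\frac{C_2^{3k}}{n^2}+C_2^{\,k-M}.
\]
Let $k_0$ be the integer part of $\min\{n_c/8,\ \ln n/(2\ln C_2)\}$. Then $\langle|r_k|^2\rangle\le2C_2^{-k_0}$ for $1\le k\le k_0$. The Erd\H{o}s--Tur\'an inequality \cite{montgomery94} states that any set of phases satisfies
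\[
\mathcal D\le\frac1{k_0+1}+3\sum_{k=1}^{k_0}\frac{|r_k|}k .
\]
The average of $\mathcal D$ in $s$ is thus at most $1/(k_0+1)+3\sqrt2\,k_0C_2^{-k_0/2}$. For large $C_2$ and small $q_0$ its average in $t$ is then at most $2/(k_0+1)$. This gives Eq.~(\ref{disc}) and completes the proof.

The two edges of the window have simple meanings. At the upper edge the stable point of the driven oscillator meets a saddle, which agrees with the observation in \cite{sethia14} that AMCs lie close to the saddle-node curve. At the lower edge the interaction among the drifting oscillators, including the part relayed by the cluster, changes from repulsive to attractive. The driven oscillator is still bistable below this edge, so bistability alone does not make the splay chimera stable. The two requirements are compatible only for $K>\sqrt3-1$, which for this family makes precise the role of strong coupling suggested in \cite{sethia14}.

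The scope of the proof should be kept in mind. We have no numerical values for the required shear or for $q_0$. The fraction $q_0$ does not depend on $N$, but the value delivered by the argument is very small. The drifting oscillators in (ii) and (iii) share one mean frequency, and the chaotic AMCs seen at $C_2=2$ \cite{sethia14,hoehlein19} are not covered. For $n>n_c$ we have not identified the final state. Equation (\ref{disc}) allows a large group to break into many tiny clusters, but none of them can permanently hold more than a fraction $16/n_c$ of it.

Linear global coupling is therefore enough to sustain {\it chimera} states for all time in finite populations, however large, and for an open set of parameters. The inequality (\ref{entropy}) and the exponents (\ref{floquet}) hold wherever the driven oscillator (\ref{V}) has both a stable cycle and a stable point $x=1$. At moderate shear they reduce the search for such states to a computation on a single planar cycle. The sign change of the high harmonics also carries a warning for simulations and experiments: a chimera can be stable at every accessible size and still be unstable in a larger population.

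\end{document}
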